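\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\site}{\mathsf s}
\newcommand{\cA}{\bm{\mathcal A}}
\newcommand{\cB}{\bm{\mathcal B}}
\newcommand{\cE}{\bm{\mathcal E}}
\newcommand{\cL}{\bm{\mathcal L}}
\newcommand{\cM}{\bm{\mathcal M}}
\newcommand{\cX}{\bm{\mathcal X}}
\newcommand{\cY}{\bm{\mathcal Y}}
\newcommand{\cZ}{\bm{\mathcal Z}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\resc}{resc}

\title{A martingale proof of the permuton limit of\\
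strong-Baxter and semi-Baxter permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga proved that uniform strong-Baxter permutations and uniform semi-Baxter
permutations converge to skew Brownian permutons with explicit parameters.
We give a short proof of both theorems. The inversions of these permutations
are governed by a Markov chain on the integers, and we observe that this chain
has a harmonic function which is affine on each half-line. The two slopes give
the skewness parameter, and the associated martingale gives the scaling limit.
No estimate on return times and no renewal theory is needed.
\end{abstract}

\section{Introduction}

A permutation $\pi$ of size $n$ can be viewed as the probability measure
$\mu_\pi$ on $[0,1]^2$ that spreads mass $1/n$ uniformly over each square
$[\frac{i-1}n,\frac in]\times[\frac{\pi(i)-1}n,\frac{\pi(i)}n]$. Weak limits of
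such measures are called \emph{permutons}. The \emph{skew Brownian permutons}
$\bm\mu_{\rho,q}$ of \cite{Bor23} are random permutons that arise as limits of
several families of pattern-avoiding permutations. The first example with
$|\rho|<1$ and $q\neq1/2$, that of strong-Baxter permutations, is due to Borga
\cite{Bor22}, who also treated semi-Baxter permutations. The purpose of this
paper is to give a simpler proof of these two results.

\subsection{The limiting permuton}

Random objects are printed in bold. Fix $\rho\in(-1,1)$ and $q\in(0,1)$. Let
$\cB$ be a planar Brownian motion whose coordinates are standard and have
correlation $\rho$. Let $\cE$ be the corresponding excursion of duration one in
the non-negative quadrant, from the origin to the origin \cite{DuW}. Given a
driving process $(\cX,\cY)$ and a starting time $s$, consider the equation
\begin{equation}\label{eq:sde}
d\cZ(t)=\ind_{\{\cZ(t)>0\}}\,d\cY(t)-\ind_{\{\cZ(t)\le0\}}\,d\cX(t)
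+(2q-1)\,d\cL(t),\qquad \cZ(s)=0,
\end{equation}
where
$\cL(t)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}
\int_s^t\ind_{\{|\cZ(t')|\le\varepsilon\}}dt'$
is the symmetric local time.\footnote{In \cite{Bor22} the second indicator has a
strict inequality. This makes no difference, because finiteness of $\cL$ forces
the zero set of $\cZ$ to be Lebesgue-negligible.}
The definition of the limit rests on the following result.

\begin{theorem}[{\cite[Theorems 2.1 and 1.7]{Bor23}}]\label{thm:sde}
\leavevmode
\begin{enumerate}
\item[(i)] When \eqref{eq:sde} is driven by $\cB$, pathwise uniqueness holds and
a strong solution exists. The solution is a skew Brownian motion; in
particular it is a.s.\ nonzero at any fixed time $t>s$.
\item[(ii)] When \eqref{eq:sde} is driven by $\cE$ and $s\in(0,1)$, there is a
continuous solution $\cZ^{(s)}$ on $[s,1)$ adapted to the increments of $\cE$
after time $s$. It is a.s.\ the only such solution on each interval $[s,t]$ with
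$t<1$, and it can be chosen jointly measurable in $(\omega,s)$.
\end{enumerate}
\end{theorem}

\begin{definition}
For $0<s<t<1$ put $\bm I(s,t)=\ind_{\{\cZ^{(s)}(t)\ge0\}}$, and let
\begin{equation}\label{eq:phi}
\bm\varphi(t)=\int_0^t\bigl(1-\bm I(s,t)\bigr)\,ds+\int_t^1\bm I(t,s)\,ds .
\end{equation}
The \emph{skew Brownian permuton} $\bm\mu_{\rho,q}$ is the image of Lebesgue
measure on $[0,1]$ under $t\mapsto(t,\bm\varphi(t))$.
\end{definition}

\subsection{Statements of the main results}

A permutation $\pi$ \emph{contains} $2\underline{41}3$ if there are indices
$i<j<j+1<k$ such that $\pi(i),\pi(j),\pi(j+1),\pi(k)$ are in the same relative
order as $2,4,1,3$. Containment of $3\underline{14}2$ and of $3\underline{41}2$
is defined in the same way. Following \cite{BGRR}, $\pi$ is
\emph{strong-Baxter} if it contains none of these three patterns, and
\emph{semi-Baxter} if it does not contain $2\underline{41}3$.

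\begin{theorem}[Borga \cite{Bor22}]\label{thm:strong}
If $\bm\sigma_n$ is uniform among strong-Baxter permutations of size $n$, then
$\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$, where $\rho\approx-0.2151$
and $q\approx0.3008$ are the only real numbers satisfying
\[
1+6\rho+8\rho^2+8\rho^3=0,\qquad -1+6q-11q^2+7q^3=0 .
\]
\end{theorem}

\begin{theorem}[Borga \cite{Bor22}]\label{thm:semi}
If $\bm\sigma_n$ is uniform among semi-Baxter permutations of size $n$, then
$\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$ with
$\rho=-\frac{1+\sqrt5}4$ and $q=\frac12$.
\end{theorem}

\subsection{Outline of the proof and comparison with earlier work}

The framework is that of Borga and Maazoun \cite{BM} and Borga \cite{Bor22}.
A permutation is encoded by a walk in the quadrant. Whether two positions form
an inversion is decided by the sign of a one-dimensional \emph{coalescent walk},
driven by the steps between these positions. One finds the scaling limit of the
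coalescent walk when the steps are independent, and then transfers it to the
quadrant by absolute continuity. Our proof differs from \cite{Bor22} in three
places.

\begin{itemize}
\item \emph{The coalescent walk.} This is the main difficulty. In \cite{Bor22},
convergence to a skew Brownian motion and the value of $q$ come from local
asymptotics for return times, a local renewal theorem, and an adaptation of the
work of Ngo and Peign\'e \cite{NP}. We replace all of this by an explicit
harmonic function (Lemma~\ref{lem:harmonic}), which turns the coalescent walk
into an exact martingale.

\item \emph{The free endpoint of the quadrant walk.} In \cite{Bor22} it is
controlled by reworking the estimates of \cite{DeW} to make them uniform in the
endpoints. We note instead that its mean is given by the ratio of two
consecutive terms of the counting sequence (Lemma~\ref{lem:endpoint}).

\item \emph{The passage to permutons.} We treat one pair of positions at a time
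and integrate. This avoids joint limits of several coalescent walks and the
sampling of patterns.
\end{itemize}

Several ingredients are borrowed. The description of active sites is due to
Bouvel, Guerrini, Rechnitzer and Rinaldi \cite{BGRR}. The coalescent walks and
the step distributions are those of \cite{Bor22}, where the geometric law of
the overshoots is also used, to compute ladder heights. We rederive all of
these. Identifying a subsequential limit through its behaviour away from zero
and pathwise uniqueness is an argument of \cite{BM,Bor22}. Removing a local
time by a piecewise linear change of scale goes back to Harrison and Shepp
\cite{HS} and is also used in \cite{Bor23}. A different martingale approach to
skew limits, for walks perturbed on a finite set that they cannot jump over, is
due to Iksanov and Pilipenko \cite{IP}.

Among later works, Borga and Lin \cite{BL} obtain a skew Brownian limit for
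Schnyder wood permutations. Borga, Gwynne and Sol\'e-Pi \cite{BGS} study
strong-Baxter permutations through weighted bipolar-oriented maps, and quote a
joint mating-of-trees limit theorem for these maps \cite[Theorem 1.5]{BGS}. We
know that theorem only from its statement there, and we do not use it.

Apart from textbook probability and stochastic calculus \cite{RY}, our only
inputs are Theorem~\ref{thm:sde} and the general facts on walks in cones in
Theorem~\ref{thm:cones} below. Both are also inputs of \cite{Bor22}. No result
of \cite{Bor22} is assumed. Sections~\ref{sec:discrete} and~\ref{sec:prob} prove
Theorem~\ref{thm:strong}, and Section~\ref{sec:semi} proves
Theorem~\ref{thm:semi}.

\subsection{Notation and basic facts on walks in the quadrant}

Write $Q=\Z_{\ge0}^2$ and $\mathcal C=C([0,1],\R^2)$. Call a probability measure
$\nu$ on $\Z^2$ \emph{admissible} if it is centered, all its moments are finite,
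its support contains $(1,0)$ and $(0,1)$, and the differences of points of its
support generate $\Z^2$. Let $\sigma_X^2,\sigma_Y^2$ be the variances of its
coordinates and $\rho$ their correlation. For a path
$P=((x_k,y_k))_{0\le k\le m}$, let $\resc(P)\in\mathcal C$ be the linear
interpolation of
\[
\frac km\longmapsto
\Bigl(\frac{x_k-x_0}{\sigma_X\sqrt m},\frac{y_k-y_0}{\sigma_Y\sqrt m}\Bigr).
\]
Let $K_n(w,w')$ be the probability that the $\nu$-walk started at $w$ stays in
$Q$ during the times $0,\dots,n$ and is at $w'$ at time $n$. Call $w\in Q$
\emph{good} if, starting from $w$, using the opposites of the steps of $\nu$ and
staying in $Q$, one can reach arbitrarily distant points within a bounded
distance of the diagonal.

\begin{theorem}[Denisov--Wachtel \cite{DeW}, Duraj--Wachtel \cite{DuW}]
\label{thm:cones}
Let $\nu$ be admissible. There is $p>0$ such that the following holds for every
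good $w$.
\begin{enumerate}
\item[(i)] For some $c_w>0$, as $n\to\infty$,
\[
\sum_{w'}K_n(0,w')=O(n^{-p/2}),\qquad
\sup_{w'}K_n(w',w)=O(n^{-p/2-1}),\qquad
K_n(0,w)\sim c_w\,n^{-p-1}.
\]
\item[(ii)] If $\bm P_n$ is the $n$-step $\nu$-walk from $0$, conditioned to stay
in $Q$ and to end at $w$, then $\resc(\bm P_n)\xrightarrow{d}\cE$ in
$\mathcal C$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorems 1, 5 and 6]{DeW}, with Theorem 5 applied to the
reversed walk. Part (ii) is the invariance principle for bridges in \cite{DuW}
(Theorem 4 of the arXiv version). To match the setting of these papers,
translate $Q$ by $(1,1)$ and apply a linear map making the covariance the
identity. Goodness of $w$ and the presence of the steps $(1,0),(0,1)$ give the
conditions on the two endpoints stated in \cite{DuW}.

\section{Discrete objects for strong-Baxter permutations}\label{sec:discrete}

\subsection{Active sites}

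Deleting the last entry of a strong-Baxter permutation and standardizing gives a
strong-Baxter permutation. We may therefore build these permutations by
appending entries one at a time. A permutation of size $n$ has $n+1$
\emph{sites}, namely the gaps between consecutive values together with the
bottom and top gaps. A site of a strong-Baxter permutation is \emph{active} if
appending an entry with value in that site gives a strong-Baxter permutation.
When an entry is appended, the site $\site$ that it uses splits into a lower
half $\site^-$ and an upper half $\site^+$, and the other sites persist.

\begin{lemma}\label{lem:sites}
Let $\pi'$ be obtained from $\pi$ by appending an entry in an active site, and
let $b,b'$ be the last two entries of $\pi'$, in this order. The active sites of
$\pi'$ are those that come from active sites of $\pi$, with the following
exceptions.
\begin{itemize}
\item If $b<b'$, all sites between $b$ and $b'$ are inactive, except the one
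immediately below $b'$.
\item If $b>b'+1$, all sites between $b'$ and $b$ are inactive.
\end{itemize}
\end{lemma}

\begin{proof}
An entry $d$ appended to $\pi'$ can only be the last letter of a forbidden
pattern. It completes a pattern whose underlined pair is not $(b,b')$ exactly
when its site comes from an inactive site of $\pi$. It completes a pattern
whose underlined pair is $(b,b')$ exactly when some earlier entry $e$ satisfies
\[
b<d<e<b'\ \ (3\underline{14}2),\qquad
b'<e<d<b\ \ (2\underline{41}3),\qquad\text{or}\qquad
b'<d<e<b\ \ (3\underline{41}2).
\]
The first condition gives the first exception, and the other two together give
the second.
\end{proof}

By induction, the bottom site, the top site and the site immediately below the
last entry are always active. List the active sites in increasing order as
\[
\site_{-x},\dots,\site_0\mid\site_1,\dots,\site_{y+1},
\]
where the bar marks the value of the last entry. The \emph{label} of the
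permutation is $(x,y)\in Q$. An entry has \emph{level} $z$ if its value lies
between $\site_z$ and $\site_{z+1}$. Since $\site_0$ is immediately below the
last entry, the last entry has level $0$, and
\begin{equation}\label{eq:level}
\text{any other entry is larger than the last one if and only if its level is
$\ge0$.}
\end{equation}

\subsection{The quadrant walk and the coalescent walk}

By Lemma~\ref{lem:sites}, appending an entry changes the list of active sites,
and hence the label, as follows.
\[
\begin{array}{l|l|c}
\text{site used}&\text{new list of active sites}&\text{increment of the label}\\
\hline
\site_{i+1},\ 0\le i\le y&
\site_{-x},\dots,\site_0,\site_{i+1}^-\mid
\site_{i+1}^+,\site_{i+2},\dots,\site_{y+1}&(1,-i)\\
\site_0&
\site_{-x},\dots,\site_{-1},\site_0^-\mid
\site_0^+,\site_1,\dots,\site_{y+1}&(0,1)\\
\site_{-i},\ 1\le i\le x&
\site_{-x},\dots,\site_{-i-1},\site_{-i}^-\mid
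\site_1,\dots,\site_{y+1}&(-i,0)
\end{array}
\]
Let $\mathcal S=\{(1,-i):i\ge0\}\cup\{(0,1)\}\cup\{(-i,0):i\ge1\}$. The middle
column shows that when the increment is $\xi\in\mathcal S$, an entry of level
$z$ moves to level $T_\xi z$, where
\[
T_{(1,-i)}z=\begin{cases}z-1,&z<0,\\-1,&0\le z\le i,\\z-i,&z>i,\end{cases}
\qquad
T_{(0,1)}z=\begin{cases}z,&z<0,\\z+1,&z\ge0,\end{cases}
\qquad
T_{(-i,0)}z=\begin{cases}z+i,&z<-i,\\0,&-i\le z<0,\\z,&z\ge0.\end{cases}
\]
In particular, for $\xi=(u,v)\in\mathcal S$ and $z\in\Z$,
\begin{equation}\label{eq:T}
|T_\xi z-z|\le|u|+|v|,\qquad
T_\xi z=\begin{cases}z+v&\text{if $z\ge0$ and $T_\xi z\ge0$},\\
z-u&\text{if $z<0$ and $T_\xi z<0$}.\end{cases}
\end{equation}
The \emph{coalescent walk} of a path $P$ with steps
$\xi_1,\dots,\xi_m\in\mathcal S$ is defined by $Z_0=0$ and
$Z_k=T_{\xi_k}Z_{k-1}$. We set $J(P)=\ind_{\{Z_m\ge0\}}$.

\begin{proposition}\label{prop:encoding}
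For a strong-Baxter permutation $\pi$ of size $n$, let $W_k$ be the label of its
standardized prefix of length $k$. Then $\pi\mapsto(W_1,\dots,W_n)$ is a
bijection onto the paths in $Q$ with $W_1=0$ and steps in $\mathcal S$.
Moreover, for $i<j$,
\[
\ind_{\{\pi(i)>\pi(j)\}}=J(W_i,\dots,W_j).
\]
\end{proposition}

\begin{proof}
The table matches the $x+y+2$ active sites of a permutation with label $(x,y)$
with the steps of $\mathcal S$ that lead from $(x,y)$ to a point of $Q$. This
gives the bijection. The coalescent walk of $(W_i,\dots,W_j)$ records the level
of the $i$-th entry in the successive prefixes, so the identity follows from
\eqref{eq:level}.
\end{proof}

\section{Probabilistic results for strong-Baxter permutations}\label{sec:prob}

Let $\bm\sigma_n$ be a uniform strong-Baxter permutation of size $n$, and let
$\bm W^n=(\bm W^n_1,\dots,\bm W^n_n)$ be its path.

\subsection{The uniform path as a conditioned random walk}

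Let $r\approx0.7549$ be the positive root of $r^2+r^3=1$. Define
\begin{equation}\label{eq:nu}
\nu(u,v)=\alpha\,r^{-2u-3v},\qquad(u,v)\in\mathcal S,
\end{equation}
where $\alpha$ makes the total mass equal to one, and let
$\bm\xi=(\bm u,\bm v)$ have law $\nu$. Summing geometric series, with
$1-r^2=r^3$ and $1-r^3=r^2$, gives
\begin{gather*}
\E\bm u=\alpha(r^{-4}-r^{-4})=0,\qquad
\E\bm v=\alpha(r^{-3}-r^{-3})=0,\qquad
\E[\bm u\bm v]=-\alpha r^{-3},\\
\sigma_X^2=\alpha(r^{-4}+r^{-5}+r^{-7})=2\alpha r^{-7},\qquad
\sigma_Y^2=\alpha(r^{-2}+r^{-3}+r^{-5})=2\alpha r^{-5}.
\end{gather*}
Hence
\begin{equation}\label{eq:rho}
\rho=-r^3/2,\qquad \sigma_Y/\sigma_X=r .
\end{equation}
The differences $(-1,0)-(-2,0)$ and $(1,0)-(1,-1)$ generate $\Z^2$, so $\nu$ is
admissible. Every $w\in Q$ is good, since the reversed steps $(k+1,0)$ and
$(-1,k)$ lead from $w$ to $w+(k,k)$.

By \eqref{eq:nu}, the probability of a path from $0$ depends only on its length
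and its endpoint. Therefore, \emph{given $\bm W^n_n=w$, the path $\bm W^n$ is
the $(n-1)$-step $\nu$-walk from $0$, conditioned to stay in $Q$ and to end at
$w$.} The next lemma will allow us to fix the endpoint.

\begin{lemma}\label{lem:endpoint}
The sequence $(\bm W^n_n)_{n\ge1}$ is tight.
\end{lemma}

\begin{proof}
Let $N_n$ be the number of paths $(W_1,\dots,W_n)$ in
Proposition~\ref{prop:encoding}, and let $N'_n\le N_n$ be the number of those
ending at $(0,1)$. Every path can be extended by
\begin{equation}\label{eq:extend}
(x,y)\to(x+1,0)\to(0,0)\to(0,1),
\end{equation}
so $N_n\le N'_{n+3}$. A path ending at $(x,y)$ has $x+y+2$ one-step extensions.
Thus, for large $n$,
\[
\E\bigl[\,|\bm W^n_n|_1+2\,\bigr]=\frac{N_{n+1}}{N_n}\le\frac{N'_{n+4}}{N'_n}
=\alpha^{-4}\,\frac{K_{n+3}(0,(0,1))}{K_{n-1}(0,(0,1))}.
\]
The right-hand side is bounded by Theorem~\ref{thm:cones}(i).
\end{proof}

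\subsection{Scaling limit of the coalescent walk}

\subsubsection{A harmonic function}

The following lemma is the key to the proof.

\begin{lemma}\label{lem:harmonic}
Let $a=r^{-4}$ and $c=r^{-1}$, and define
\begin{equation}\label{eq:h}
h(z)=\begin{cases}az,&z\ge0,\\z-c,&z<0.\end{cases}
\end{equation}
Then $\E\,h(T_{\bm\xi}z)=h(z)$ for every $z\in\Z$.
\end{lemma}

\begin{proof}
Let $z<0$. Then $h(z)=\E[z-\bm u-c]$, and $h(T_{\bm\xi}z)=z-\bm u-c$ unless
$\bm\xi=(-i,0)$ with $i\ge-z$. Given this exceptional event, $z-\bm u$ is
geometric on $\{0,1,\dots\}$ with ratio $r^2$, so its mean is
$r^2/(1-r^2)=c$. The conditional mean of $z-\bm u-c$ is therefore $0$. This is
also the value of $h(T_{\bm\xi}z)=h(0)$ on that event.

Let $z\ge0$. Then $h(z)=\E[a(z+\bm v)]$, and $h(T_{\bm\xi}z)=a(z+\bm v)$ unless
$\bm\xi=(1,-i)$ with $i\ge z$. Given this exceptional event, $-(z+\bm v)$ is
geometric on $\{0,1,\dots\}$ with ratio $r^3$, so its mean is $r^3/(1-r^3)=r$.
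The conditional mean of $a(z+\bm v)$ is therefore $-r^{-3}=-1-r^{-1}$. This is
also the value of $h(T_{\bm\xi}z)=h(-1)$ on that event.
\end{proof}

From now on we set
\begin{equation}\label{eq:q}
\beta_+=a\sigma_Y,\qquad\beta_-=\sigma_X,\qquad
q=\frac{\beta_-}{\beta_++\beta_-}.
\end{equation}
By \eqref{eq:rho}, the number $\theta=r^3$ equals both $-2\rho$ and $q/(1-q)$.
It satisfies $(1-\theta)^3=\theta^2$, so
\[
(1+2\rho)^3=4\rho^2\qquad\text{and}\qquad(1-2q)^3=q^2(1-q).
\]
Expanding gives the two cubic equations of Theorem~\ref{thm:strong}. Both cubics
are strictly increasing, so $\rho$ and $q$ are the parameters of that theorem.

\subsubsection{The unconditioned limit}

By Theorem~\ref{thm:sde}(i), there is a measurable map $F:\mathcal C\to\{0,1\}$
such that the solution of \eqref{eq:sde} driven by $\cB$ from time $0$ satisfies
$\ind_{\{\cZ(1)\ge0\}}=F(\cB)$ a.s.

\begin{proposition}\label{prop:free}
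Let $\bm S^m$ be a path with $m$ independent steps of law $\nu$. Then
\[
\bigl(\resc(\bm S^m),J(\bm S^m)\bigr)\xrightarrow[m\to\infty]{d}
\bigl(\cB,F(\cB)\bigr).
\]
\end{proposition}

\begin{proof}
Let $(\bm Z_k)$ be the coalescent walk of $\bm S^m$. By
Lemma~\ref{lem:harmonic}, $\bm M_k=h(\bm Z_k)$ is a martingale in the filtration
of the steps $\bm\xi_k$. Note that $\bm M_k\ge0$ if and only if $\bm Z_k\ge0$.
Write $\resc(\bm S^m)=(\cX_m,\cY_m)$, and let $\cM_m$ be the linear
interpolation of $k/m\mapsto\bm M_k/\sqrt m$.

\smallskip
\emph{Step 1: tightness.}
Since $h$ is Lipschitz on $\Z$, \eqref{eq:T} gives
$|\bm M_k-\bm M_{k-1}|\le C|\bm\xi_k|$. By Burkholder's inequality,
$\E|\bm M_l-\bm M_k|^4\le C'(l-k)^2$, so $(\cM_m)$ is tight by Kolmogorov's
criterion. By Donsker's theorem, $(\cX_m,\cY_m)$ converges to $\cB=(\cX,\cY)$.
It suffices to prove the proposition along any subsequence on which
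$(\cX_m,\cY_m,\cM_m)$ converges in law, say to $(\cX,\cY,\cM)$. By Skorokhod's
theorem we may assume that this convergence is uniform and almost sure.

\smallskip
\emph{Step 2: the limit spends no time at zero.}
The step $(0,1)$ changes $\bm M$ by $a$ when $\bm Z\ge0$, and the step $(1,0)$
changes it by $-1$ when $\bm Z<0$. So the conditional variances of its
increments are at least some $\delta>0$, and $\bm M_k^2-\delta k$ is a
submartingale. The fourth moment bounds give the uniform integrability needed
to pass to the limit: in the augmented filtration of $(\cX,\cY,\cM)$, the three
coordinates are martingales and $\cM(t)^2-\delta t$ is a submartingale. Hence
$\cB$ is a Brownian motion of this filtration, by L\'evy's characterization, and
$d\langle\cM\rangle_t\ge\delta\,dt$. The occupation times formula now gives
\begin{equation}\label{eq:zero}
\delta\int_0^1\ind_{\{\cM(t)=0\}}\,dt\le
\int_0^1\ind_{\{\cM(t)=0\}}\,d\langle\cM\rangle_t=0 .
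\end{equation}

\emph{Step 3: an equation for $\cM$.}
Suppose that $\cM>0$ on a compact interval. For large $m$ the coalescent walk
is non-negative at the corresponding times, so $\cM_m-\beta_+\cY_m$ is constant
on the interval by \eqref{eq:T}. Thus the martingale $\cM-\beta_+\cY$ is
constant on each component of $\{\cM>0\}$, and so is its bracket
\cite[Proposition IV.1.13]{RY}. It follows that
$\int\ind_{\{\cM>0\}}\,d(\cM-\beta_+\cY)=0$. In the same way,
$\int\ind_{\{\cM<0\}}\,d(\cM+\beta_-\cX)=0$. By \eqref{eq:zero}, the stochastic
integrals of $\ind_{\{\cM=0\}}$ against $\cM$ and $\cX$ vanish. Adding up,
\[
d\cM=\beta_+\ind_{\{\cM>0\}}\,d\cY-\beta_-\ind_{\{\cM\le0\}}\,d\cX .
\]

\emph{Step 4: change of scale.}
By Tanaka's formula there is a continuous non-decreasing process $\bm\ell$,
growing only on $\{\cM=0\}$, such that the positive and negative parts of $\cM$
satisfy
\[
d\cM^+=\beta_+\ind_{\{\cM>0\}}\,d\cY+d\bm\ell,\qquad
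d\cM^-=\beta_-\ind_{\{\cM\le0\}}\,d\cX+d\bm\ell .
\]
The process $\cZ=\cM^+/\beta_+-\cM^-/\beta_-$ has the same sign as $\cM$, and
\begin{align*}
d\cZ&=\ind_{\{\cZ>0\}}\,d\cY-\ind_{\{\cZ\le0\}}\,d\cX
+(\beta_+^{-1}-\beta_-^{-1})\,d\bm\ell,\\
d|\cZ|&=\ind_{\{\cZ>0\}}\,d\cY+\ind_{\{\cZ\le0\}}\,d\cX
+(\beta_+^{-1}+\beta_-^{-1})\,d\bm\ell .
\end{align*}
The first line gives $\langle\cZ\rangle_t=t$. Comparing the second line with
the symmetric Tanaka formula shows that the symmetric local time of $\cZ$ at
zero is $\cL=(\beta_+^{-1}+\beta_-^{-1})\bm\ell$. By \eqref{eq:q}, the last term
of the first line is then $(2q-1)\,d\cL$. So $\cZ$ solves \eqref{eq:sde}.

By Theorem~\ref{thm:sde}(i), $\cZ$ is the strong solution driven by $\cB$, and
$\cZ(1)\ne0$ a.s. Hence, almost surely,
$J(\bm S^m)=\ind_{\{\cM_m(1)\ge0\}}\to\ind_{\{\cZ(1)\ge0\}}=F(\cB)$.
\end{proof}

\subsubsection{The conditioned limit}\label{sec:cond}

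Fix a good point $w$, and condition $\bm\sigma_n$ on the event $\bm W^n_n=w$,
which has positive probability for large $n$. By Theorem~\ref{thm:cones}(ii) and
Skorokhod's theorem, we can realize these conditioned permutations on one
probability space so that $\resc(\bm W^n)\to\cE$ almost surely. For $0<s<t<1$
let
\[
\bm I_n(s,t)=
\ind_{\{\bm\sigma_n(\lceil ns\rceil)>\bm\sigma_n(\lceil nt\rceil)\}}.
\]

\begin{proposition}\label{prop:cond}
In this coupling, $\E|\bm I_n(s,t)-\bm I(s,t)|\to0$ for all $0<s<t<1$.
\end{proposition}

\begin{proof}
Put $i=\lceil ns\rceil$, $j=\lceil nt\rceil$, $m=j-i$ and
$\bm V^n=(\bm W^n_i,\dots,\bm W^n_j)$. Then $\bm I_n(s,t)=J(\bm V^n)$ by
Proposition~\ref{prop:encoding}. Moreover, almost surely,
\[
\resc(\bm V^n)\longrightarrow
\cA:=\Bigl(\frac{\cE(s+(t-s)\tau)-\cE(s)}{\sqrt{t-s}}\Bigr)_{\tau\in[0,1]}.
\]

Let $\xi_1,\dots,\xi_m\in\mathcal S$ have sum $\Delta$. Cut the walk at times
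$i$ and $j$, and drop the quadrant constraint in between. The probability that
$\bm V^n$ has these steps is then at most
\[
\frac{\sum_{w'}K_{i-1}(0,w')\,K_{n-j}(w'+\Delta,w)}{K_{n-1}(0,w)}
\prod_{k=1}^m\nu(\xi_k)\ \le\ C\prod_{k=1}^m\nu(\xi_k),
\]
where $C=C(s,t,w)$, by the three estimates of Theorem~\ref{thm:cones}(i). In
other words, the law of the steps of $\bm V^n$ is at most $C$ times the law of
the steps of $\bm S^m$. Letting $n\to\infty$ gives $\Law(\cA)\le C\Law(\cB)$.

Let $G:\mathcal C\to[0,1]$ be continuous, and put
$\varepsilon=\E|F(\cB)-G(\cB)|$. The two dominations and
Proposition~\ref{prop:free} give
\[
\limsup_n\E\bigl|J(\bm V^n)-G(\resc(\bm V^n))\bigr|\le C\varepsilon,\qquad
\E|G(\cA)-F(\cA)|\le C\varepsilon .
\]
Since $G(\resc(\bm V^n))\to G(\cA)$ a.s., we obtain
$\limsup_n\E|\bm I_n(s,t)-F(\cA)|\le2C\varepsilon$. Continuous functions are
dense in $L^1(\Law(\cB))$, so $\varepsilon$ can be made arbitrarily small.

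It remains to see that $F(\cA)=\bm I(s,t)$ a.s. The strong solution in
Theorem~\ref{thm:sde}(i) is an adapted functional of the driving path.
Stochastic integrals and local times are preserved by an absolutely continuous
change of measure, so this functional, applied to $\cA$, solves \eqref{eq:sde}
driven by $\cA$. The equation is invariant under Brownian scaling. By the
uniqueness in Theorem~\ref{thm:sde}(ii), the terminal value of this solution is
therefore $\cZ^{(s)}(t)/\sqrt{t-s}$.
\end{proof}

\subsection{The permuton limit}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We first work in the coupling of Section~\ref{sec:cond}. Define $\bm\varphi_n$
by \eqref{eq:phi}, with $\bm I_n$ in place of $\bm I$. Counting the entries
smaller than $\bm\sigma_n(j)$ gives
\[
\bm\varphi_n(t)=\frac{\bm\sigma_n(j)-1}n+\Bigl(t-\frac{j-1}n\Bigr)
\qquad\text{for }j=\lceil nt\rceil .
\]
So the graph of $\bm\varphi_n$ consists of the diagonals of the $n$ squares that
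carry $\mu_{\bm\sigma_n}$. Hence, for every $1$-Lipschitz function $f$ on
$[0,1]^2$,
\[
\Bigl|\int f\,d\mu_{\bm\sigma_n}-\int f\,d\bm\mu_{\rho,q}\Bigr|
\le\frac1n+\int_0^1|\bm\varphi_n(t)-\bm\varphi(t)|\,dt
\le\frac1n+2\iint_{s<t}|\bm I_n(s,t)-\bm I(s,t)|\,ds\,dt .
\]
The expectation of the right-hand side tends to zero by
Proposition~\ref{prop:cond}, Fubini's theorem and dominated convergence. Thus
$\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$ conditionally on
$\bm W^n_n=w$, for each good $w$.

The limit does not depend on $w$. The endpoint $\bm W^n_n$ is good and, by
Lemma~\ref{lem:endpoint}, it lies in a fixed finite set with probability
arbitrarily close to one. Averaging over $w$ removes the conditioning.
\end{proof}

\section{The case of semi-Baxter permutations}\label{sec:semi}

Section~\ref{sec:prob} used only the following properties of the model.
\begin{enumerate}
\item[(a)] Proposition~\ref{prop:encoding} and \eqref{eq:T} hold, and a path
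ending at $(x,y)$ has $x+y+2$ one-step extensions. Also $T_{(0,1)}z=z+1$ for
$z\ge0$, and $T_{(1,0)}z=z-1$ for $z<0$.
\item[(b)] There is an admissible law $\nu$ with support $\mathcal S$, whose
weights are an exponential of an affine function of the step.
\item[(c)] The point $(0,1)$ and the endpoints of all sufficiently long paths
are good. Every path can be extended to $(0,1)$ in three steps, as in
\eqref{eq:extend}.
\item[(d)] Some function of the form \eqref{eq:h}, with $a>0$ and $c\ge0$,
satisfies $\E\,h(T_{\bm\xi}z)=h(z)$ for all $z\in\Z$.
\end{enumerate}
The limit is then $\bm\mu_{\rho,q}$, where $\rho$ is the correlation of $\nu$
and $q$ is given by \eqref{eq:q}. We now check these properties for semi-Baxter
permutations.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
(a) In the proof of Lemma~\ref{lem:sites}, only the condition $b'<e<d<b$
remains. So an ascent deactivates no site, and a descent deactivates all sites
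between $b'$ and $b$ except the one immediately above $b'$. Labels and levels
are defined as before, and the table becomes
\[
\begin{array}{l|l|c}
\text{site used}&\text{new list of active sites}&\text{increment of the label}\\
\hline
\site_i,\ 1\le i\le y+1&
\site_{-x},\dots,\site_{i-1},\site_i^-\mid
\site_i^+,\site_{i+1},\dots,\site_{y+1}&(i,1-i)\\
\site_{-i},\ 0\le i\le x&
\site_{-x},\dots,\site_{-i-1},\site_{-i}^-\mid
\site_{-i}^+,\site_1,\dots,\site_{y+1}&(-i,1)
\end{array}
\]
Thus $\mathcal S=\{(u,1-u^+):u\in\Z\}$, where $u^+=\max(u,0)$, and
\[
T_{(i,1-i)}z=\begin{cases}z-i,&z<i,\\z+1-i,&z\ge i,\end{cases}
\qquad
T_{(-i,1)}z=\begin{cases}z+i,&z<-i,\\1,&-i\le z<0,\\z+1,&z\ge0.\end{cases}
\]
The proof of Proposition~\ref{prop:encoding} is unchanged, and the rest of (a)
can be read from these formulas.

\smallskip
(b) Let $g=(\sqrt5-1)/2$, so that $g+g^2=1$. For $(u,v)\in\mathcal S$ set
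$\nu(u,v)=g^{3+|u|}=g^{5-u-2v}$. The total mass is $g^3(1+g)/(1-g)=1$. The
variable $\bm u$ is symmetric, with $\E[\bm u^+]=1$ and
$\E[(\bm u^+)^2]=g^{-3}$. Since $\bm v=1-\bm u^+$, the law $\nu$ is centered,
and
\[
\sigma_X^2=2g^{-3},\qquad\sigma_Y^2=g^{-3}-1=2g^{-1},\qquad
\E[\bm u\bm v]=-g^{-3}.
\]
Hence $\rho=-1/(2g)=-(1+\sqrt5)/4$ and $\sigma_Y/\sigma_X=g$. The differences
$(0,1)-(-1,1)$ and $(0,1)-(1,0)$ generate $\Z^2$, so $\nu$ is admissible.

\smallskip
(c) If $y\ge1$, the reversed steps $(2k,-1)$ and $(-k,k-1)$ lead from $(x,y)$ to
$(x+k,y+k-2)$, so $(x,y)$ is good. If $x\ge2$, the reversed step $(-2,1)$ shows
that $(x,0)$ is good as well. Each step of a path either ends at a point with
$y\ge1$ or increases $x+y$ by one. So every path with at least two steps ends at
a point with $y\ge1$ or $x+y\ge2$, which is good. The required extension is
$(x,y)\to(x,y+1)\to(x+y+2,0)\to(0,1)$.

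\smallskip
(d) Take $a=1/g$ and $c=0$. Let $\bm G$ be geometric on $\{0,1,\dots\}$ with
ratio $g$, so that $\E\bm G=g/(1-g)=1/g$. We argue as in
Lemma~\ref{lem:harmonic}.

For $z<0$, we have $h(T_{\bm\xi}z)=z-\bm u$ unless $\bm u\le z$. Given this
event, $z-\bm u$ has the law of $\bm G$. Its mean is $1/g$, which is the value
of $h(T_{\bm\xi}z)=h(1)$ on that event.

For $z\ge0$, we have $h(T_{\bm\xi}z)=a(z+\bm v)$ unless $\bm u>z$. Given this
event, $a(z+\bm v)$ has the law of $-\bm G/g$, and $h(T_{\bm\xi}z)=z-\bm u$ has
the law of $-1-\bm G$. Their means agree, because $g^{-2}=1+g^{-1}$.

\smallskip
Finally $\beta_+/\beta_-=a\sigma_Y/\sigma_X=1$, so \eqref{eq:q} gives $q=1/2$.
\end{proof}

\end{document}
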